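# Pushouts of flows that preserve spaces of execution paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaucher proved that a pushout along a q-cofibrant replacement of an order-reflecting inclusion of posets induces trivial h-cofibrations on the spaces of execution paths between the original states. We determine exactly which morphisms have this property among all morphisms of flows with the homotopy extension property. The flows are arbitrary: they need not be cofibrant or come from posets. For cofibrations of the q-, m- and h-model structures, and in particular in Gaucher's situation, we prove a stronger conclusion: the original flow is a strong deformation retract, as a flow, of the full subflow of the pushout on its states. We also prove a gluing theorem without cofibrancy assumptions on the flows. It implies that the h-model structure of flows is left proper.

## 1. Introduction

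### Conventions

As in [G1], $\mathsf{Top}$ is the category of either $\Delta$-generated spaces or $\Delta$-Hausdorff $\Delta$-generated spaces. Its internal hom is $\mathsf{TOP}$, and $I=[0,1]$.

A *flow* $X$ is a small semicategory enriched over $\mathsf{Top}$. We write $X^0$ for its set of states, $X(u,v)$ for the path space $\mathbb P_{u,v}X$, and $*$ for composition. We write $u\preceq v$ if $u=v$ or $X(u,v)\neq\varnothing$. The full subflow on $S\subset X^0$ is $X|_S$.

A morphism $i:A\to B$ has a property *pathwise* if every map $A(a,b)\to B(ia,ib)$ has it. Its corestriction to the full subflow on its image is denoted
$$\bar i:A\longrightarrow \bar B:=B|_{i(A^0)}.$$

For a simplex $K$, let $Z^K$ be the flow with the same states as $Z$, path spaces $\mathsf{TOP}(K,Z(u,v))$, and pointwise composition. A *homotopy* is a morphism $A\to Z^I$. Equivalently, it is a continuous family of morphisms $g_t:A\to Z$ that agree on states.

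A morphism $i:A\to B$ has the *homotopy extension property* (HEP) if it has the left lifting property against $\mathrm{ev}_0:Z^I\to Z$ for every flow $Z$. For the four model structures on flows recalled in §2,
$$\text{q-cofibration}\Rightarrow\text{m-cofibration}\Rightarrow\text{h-cofibration}\Rightarrow\text{H-cofibration}\Rightarrow\text{HEP}.$$

A *pushout of $i$* is a morphism $f$ in a pushout square of flows
$$\begin{array}{ccc}A&\xrightarrow{\ \varphi\ }&X\\ {\scriptstyle i}\big\downarrow&&\big\downarrow{\scriptstyle f}\\ B&\xrightarrow{\ \psi\ }&Y.\end{array}\tag{1}$$

### Previously known results

The strongest result I know on the path spaces of such a pushout is the following.

> **Theorem** (Gaucher [G1, Theorem 8.4]). If $i$ is a q-cofibrant replacement of an order-reflecting inclusion of posets, then every pushout of $i$ is pathwise a trivial h-cofibration.

There are several related results.

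* Strictly full and faithful inclusions are stable under pushout. This is due to Fritsch–Latch for categories [FL, Proposition 5.2], Stanculescu for enriched categories [Sta, Proposition 3.1], and Gaucher for flows [G1, Proposition 4.4].
* Fully faithful functors of $\infty$-categories are stable under pushout, by Haine–Ramzi–Steinebrunner [HRS, Theorem 0.1]. This concerns weak homotopy types and homotopy pushouts.
* The q-model structure of flows is left proper [G2, Theorem 5.6]. This was extended to Moore flows in [G4]. These results concern q-cofibrations and weak homotopy equivalences.
* Berger–Moerdijk [BM2, §3] and Muro [Mu, §7] prove cofibrancy results for full subcategories of enriched categories, by induction over cell attachments.

### New results

Throughout, $\mathcal W$ denotes any one of the following classes of maps of spaces:

* the homotopy equivalences;
* the weak homotopy equivalences;
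* the $n$-connected maps, for a fixed $n\ge0$;
* the $H_*(-;\Gamma)$-isomorphisms, for a fixed abelian group $\Gamma\ne0$.

**Theorem A.** *Let $i:A\to B$ be a morphism between arbitrary flows. Assume that $i$ has the HEP, or merely that $\bar i$ has it.*

*(a) Every pushout of $i$ is pathwise in $\mathcal W$ if and only if $i$ is injective on states and pathwise in $\mathcal W$.*

*(b) Every pushout of $i$ is pathwise a trivial h-cofibration if and only if $i$ is injective on states and pathwise a homotopy equivalence with closed image. The words "with closed image" can be omitted if $i$ is an H-cofibration or if $\mathsf{Top}$ consists of the $\Delta$-Hausdorff spaces.*

*(c) Suppose that $i$ is injective on states. Fix a square (1) and $u,v\in X^0$. Then $X(u,v)\to Y(fu,fv)$ is in $\mathcal W$ as soon as $A(a,b)\to B(ia,ib)$ is in $\mathcal W$ for the pairs $(a,b)$ with $fu\preceq f\varphi a$ and $f\varphi b\preceq fv$.*

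For $r\in\{q,m,h\}$, an *$r$-equivalence* of spaces is a weak homotopy equivalence if $r=q,m$, and a homotopy equivalence if $r=h$.

**Theorem B.** *Let $r\in\{q,m,h\}$, let $i:A\to B$ be an $r$-cofibration between arbitrary flows, and consider a square (1).*

*(a) The morphisms $\bar i$ and $\bar f:X\to\bar Y=Y|_{f(X^0)}$ are $r$-cofibrations.*

*Assume moreover that $i$ is injective on states and pathwise an $r$-equivalence.*

*(b) The morphism $\bar f$ is a trivial $r$-cofibration of flows. There are a morphism of flows $\rho:\bar Y\to X$ with $\rho\bar f=\mathrm{id}$, and a homotopy from $\mathrm{id}_{\bar Y}$ to $\bar f\rho$ that is constant on $X$. Both can be chosen naturally in $(X,\varphi)$.*

*(c) Every map $X(u,v)\to Y(fu,fv)$ is a trivial h-cofibration. It is a trivial $r$-cofibration if the path spaces of $X$ are $r$-cofibrant.*

**Theorem C.** *Consider a map of spans of flows*
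$$(X\leftarrow A\to B)\longrightarrow(X'\leftarrow A'\to B')$$
*whose three components are bijective on states and pathwise in $\mathcal W$. Suppose that in each span at least one leg has the HEP. Then the induced map of pushouts is bijective on states and pathwise in $\mathcal W$. In particular, the h-model structure of flows is left proper.*

Gaucher's theorem is the first sentence of Theorem B(c), for $r=q$ and for his particular morphisms $i$. Theorem A replaces his hypotheses by a necessary and sufficient condition in a much larger class of morphisms. Theorem B strengthens his conclusion even for posets: the deformation retractions of the various path spaces are compatible with composition.

To my knowledge, Theorems A and C and the cases $r=m,h$ of Theorem B are new. For $r=q$, Theorem B(a) is a non-unital variant of the results of Berger–Moerdijk and Muro. The proof given here uses no cells.

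The proof in [G1] transports information along homotopy equivalences of flows. Example 7.3 shows that such equivalences are not available in the generality of Theorem A. Example 7.4 shows that the HEP cannot be replaced by its pathwise version.

## 2. Preliminaries

### Spaces

We use the following standard facts.

**(S1)** The category $\mathsf{Top}$ is locally presentable and cartesian closed. Limits and subspaces are obtained from the ordinary ones by $\Delta$-kelleyfication, which changes neither points nor singular simplices. Coproducts, cylinders and double mapping cylinders have their usual topology. See [G2, §2 and Appendix B].

**(S2)** The q-, m- and h-model structures on $\mathsf{Top}$ have the $r$-equivalences as weak equivalences. The fibrations are the Serre fibrations for $r=q$ and the Hurewicz fibrations for $r=m,h$. All three structures are accessible and cartesian monoidal. Every space is fibrant in each of them and is h-cofibrant. See [G3, §4] and [G2, Appendix B].

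**(S3)** A map $j:K\to L$ has the homotopy extension property for spaces if and only if the canonical map $\kappa$ from its mapping cylinder to $L\times I$ has a left inverse $\gamma$. It is an h-cofibration if and only if, in addition, its image is closed. This is Strøm's theory [Str].

In the $\Delta$-Hausdorff setting the image is automatically closed. Indeed, it equals $\{y:\kappa\gamma(y,1)=(y,1)\}$, and the spaces are sequential with unique sequential limits [G2, Appendix B].

**(S4)** Each class $\mathcal W$ has the following properties.

1. It contains the homotopy equivalences and consists of maps that are surjective on $\pi_0$. Membership is unchanged by composition on either side with a homotopy equivalence.
2. It is closed under coproducts and finite products.
3. Consider a map between two spans, each with one leg an h-cofibration, or between two sequences of h-cofibrations. If all its components are in $\mathcal W$, so is the map of colimits.

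For homology, (2) uses the Eilenberg–Zilber theorem. In (3), the colimits are homotopy equivalent to double mapping cylinders or telescopes, and a telescope is a double mapping cylinder of coproducts. The assertion is then the classical gluing theorem for homotopy equivalences, its analogue for weak equivalences and $n$-connected maps [tD, §6.7], or the Mayer–Vietoris sequence.

**(S5)** Geometric realization of simplicial objects of $\mathsf{Top}$ preserves finite products. By cartesian closedness, this reduces to $|\Delta[m]\times\Delta[n]|\cong\Delta^m\times\Delta^n$.

### Flows

For $r\in\{q,m,h\}$, flows carry an $r$-model structure [G3, Theorem 7.4]. Its weak equivalences are the pathwise $r$-equivalences that are bijective on states. Its fibrations are the pathwise $r$-fibrations. Every flow is fibrant.

The H-model structure [G1, §6] has the homotopy equivalences of flows as weak equivalences. Its fibrations are the morphisms with the homotopy lifting property, and its cofibrations have the HEP. Its trivial fibrations are trivial h-fibrations of flows [G1, Proposition 7.2 and Lemma 7.3]. This gives the chain of implications in §1.

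The functor $X\mapsto X^0$ preserves colimits. The HEP, being a left lifting property, is stable under pushout.

We write $X^+$ for $X$ with identities adjoined. Thus $X^+(u,v)=X(u,v)$ for $u\ne v$, and $X^+(u,u)=X(u,u)\sqcup\{1_u\}$.

We shall use the strict result quoted in the introduction.

**Lemma 2.1** ([G1, Proposition 4.4]; compare [Sta, Proposition 3.1]). *Let $B$ be a flow, $S\subset B^0$, and $B|_S\to Z$ any morphism. Then $Z\to Z\amalg_{B|_S}B$ is an isomorphism onto a full subflow.*

**Lemma 2.2.** *(a) In a square (1), $\bar f$ is the pushout of $\bar i$ along $\varphi$.*

*(b) If $i$ has the HEP, so does $\bar i$.*

*Proof.* (a) Put $Y_1=X\amalg_A\bar B$. The morphism $X\to Y_1$ is surjective on states, because $\bar i$ is. Since $Y=Y_1\amalg_{\bar B}B$, Lemma 2.1 identifies $Y_1$ with $Y|_{f(X^0)}$.

(b) Take $g:\bar B\to Z$ and a homotopy starting at $g\bar i$. Put $Z'=Z\amalg_{\bar B}B$. By the HEP of $i$, the homotopy extends to a homotopy of the canonical morphism $B\to Z'$. Homotopies are constant on states, so its restriction to $\bar B$ takes values in the full subflow of $Z'$ on $Z^0$. That subflow is $Z$, by Lemma 2.1. ∎

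We also need to describe the effect of identifying states. Let $F$ be a flow and $\sigma:F^0\to T$ a map of sets. Regard sets as flows without paths, and put $\sigma_!F=F\amalg_{F^0}T$.

A *reduced word* from $u\in T$ to $v\in T$ is a sequence $w=((a_1,b_1),\dots,(a_k,b_k))$, with $k\ge1$, of pairs of states of $F$ such that
$$\sigma a_1=u,\qquad \sigma b_k=v,\qquad \sigma b_j=\sigma a_{j+1}\ \text{ and }\ b_j\ne a_{j+1}\quad(1\le j<k).$$
The pairs are called its *letters*. Put $F(w)=\prod_jF(a_j,b_j)$.

**Lemma 2.3.** *We have $(\sigma_!F)(u,v)=\coprod_wF(w)$, where $w$ runs over the reduced words from $u$ to $v$.*

*Proof.* Define the composite of $(x_1,\dots,x_k)$ and $(y_1,\dots,y_l)$ as follows. If the target of $x_k$ equals the source of $y_1$ in $F^0$, take $(x_1,\dots,x_k*y_1,\dots,y_l)$. Otherwise take the concatenation. The resulting word is reduced. This composition is associative, and it is continuous because products distribute over coproducts.

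Given $g:F\to Z$ and a factorization of $g^0$ through $\sigma$, the unique extension to this flow is $(x_1,\dots,x_k)\mapsto gx_1*\dots*gx_k$. This is the universal property of $\sigma_!F$. ∎

## 3. The gluing theorem

Fix a span $X\xleftarrow{\varphi}A\xrightarrow{i}B$ with pushout (1), and put $T=Y^0$. A *homotopy cocone* with vertex $Z$ consists of morphisms $\beta:B\to Z$ and $\xi:X\to Z$, together with a homotopy $\alpha_t:A\to Z$ from $\beta i$ to $\xi\varphi$.

We construct the universal homotopy cocone as a geometric realization. Computing cylinders of multiplicative objects in this way is an idea from the theory of ring spectra [MSV], [EKMM, Chapter VII].

Let $U_n=B\sqcup A_1\sqcup\dots\sqcup A_n\sqcup X$ be the disjoint union of flows in which each $A_j$ is a copy of $A$. Let $\sigma_n:U_n^0\to T$ be the evident map. For $u,v\in T$, put
$$N_n(u,v)=\coprod_w U_n(w),\tag{2}$$
where $w$ runs over the reduced words from $u$ to $v$ having at least one letter in each of $A_1,\dots,A_n$.

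**Proposition 3.1.** *There is a universal homotopy cocone. Its vertex $D$ has state set $T$. Each $D(u,v)$ is the colimit of a sequence $\varnothing=D_{-1}\to D_0\to D_1\to\cdots$, where $D_n$ is the pushout of*
$$D_{n-1}\longleftarrow N_n(u,v)\times\partial\Delta^n\longrightarrow N_n(u,v)\times\Delta^n.\tag{3}$$
*This description is natural for maps of spans that are bijective on states.*

*Proof.* **Construction.** Let $\Delta[1]\cdot A$ be the simplicial flow which in degree $n$ is a disjoint union of copies of $A$ indexed by the monotone maps $[n]\to[1]$. Push out its two ends along $i$ and $\varphi$. The result is a simplicial flow $U_\bullet$ with the terms $U_n$ above. Here $B$ and $X$ correspond to the constant maps $0$ and $1$, and $A_j$ corresponds to the map that jumps between $j-1$ and $j$.

The maps $\sigma_n$ exhibit $T$ as the colimit of the simplicial set $U^0_\bullet$. Hence $V_n=(\sigma_n)_!U_n$ defines a simplicial flow with constant state set $T$. Put
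$$D(u,v)=|V_\bullet(u,v)|.$$
By (S5), the compositions of the $V_n$ make $D$ a flow.

**Universal property.** Fix a flow $Z$ and a map $g:T\to Z^0$. Continuous maps $D(u,v)\to Z(gu,gv)$ correspond to simplicial maps
$$V_\bullet(u,v)\longrightarrow\mathsf{TOP}(\Delta^\bullet,Z(gu,gv)).$$
By (S5), a family of the former preserves composition exactly when the corresponding family of the latter does. Thus morphisms $D\to Z$ correspond to maps of simplicial flows $V_\bullet\to Z^{\Delta^\bullet}$.

The state set of $Z^{\Delta^\bullet}$ is constant, and $T=\operatorname{colim}U_\bullet^0$. These maps therefore correspond to maps $U_\bullet\to Z^{\Delta^\bullet}$. By the Yoneda lemma, a map $\Delta[1]\cdot A\to Z^{\Delta^\bullet}$ is a morphism $A\to Z^{\Delta^1}$. Likewise, maps from the constant simplicial flows $B$ and $X$ are morphisms $B\to Z$ and $X\to Z$. So maps $U_\bullet\to Z^{\Delta^\bullet}$ are precisely the homotopy cocones with vertex $Z$.

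**Filtration.** Monotone surjections $\theta:[n]\to[k]$ correspond bijectively to the $k$-element subsets
$$J_\theta=\{j:\theta(j-1)\ne\theta(j)\}\subset\{1,\dots,n\}.$$
The operator $\theta^*$ identifies $U_k$ with $B\sqcup\coprod_{j\in J_\theta}A_j\sqcup X$. By Lemma 2.3, it identifies $N_k(u,v)$ with the union of those summands of $V_n(u,v)$ whose words use exactly the copies $A_j$ with $j\in J_\theta$. Therefore
$$V_n(u,v)=\coprod_{\theta:[n]\twoheadrightarrow[k]}\theta^*N_k(u,v).$$
Thus $V_\bullet(u,v)$ is a split simplicial space with nondegenerate part $N_n(u,v)$ in degree $n$. The skeletal filtration of its realization is (3).

Finally, a map of spans that is bijective on states identifies the sets of reduced words. It acts on each summand by the product of the given maps of path spaces. This proves naturality. ∎

Write $(\beta,\xi,\alpha_t)$ for the universal homotopy cocone. There is a canonical morphism $c:D\to Y$, the identity on states, defined by $c\beta=\psi$, $c\xi=f$ and $c\alpha_t=f\varphi$.

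**Lemma 3.2.** *If $i$ or $\varphi$ has the HEP, then $c$ is a homotopy equivalence of flows. In particular, it is pathwise a homotopy equivalence.*

*Proof.* By symmetry, suppose that $i$ has the HEP. Choose a homotopy $\beta_t:B\to D$ with $\beta_0=\beta$ and $\beta_ti=\alpha_t$. Since $\beta_1i=\xi\varphi$, there is a morphism $e:Y\to D$ with $ef=\xi$ and $e\psi=\beta_1$.

We have $c\beta_ti=f\varphi$. So $c\beta_t$ and the constant homotopy at $f$ glue to a homotopy from $\mathrm{id}_Y$ to $ce$.

In the other direction, the formulas
$$k_s\beta=\beta_s,\qquad k_s\xi=\xi,\qquad k_s\alpha_t=\alpha_{\max(s,t)}$$
define a homotopy cocone with vertex $D^I$, hence a homotopy $k_s:D\to D$. They give $k_0=\mathrm{id}_D$ and $k_1=ec$. ∎

We prove Theorem C in a local form.

**Theorem 3.3.** *Consider a map of spans $(X\leftarrow A\to B)\to(X'\leftarrow A'\to B')$ that is the identity on states. Suppose that in each span one leg has the HEP. Let $Y\to Y'$ be the map of pushouts, and fix $u,v\in Y^0=Y'^0$.*

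*Suppose that $F(a,b)\to F'(a,b)$ is in $\mathcal W$ whenever $F$ is one of $X,A,B$ and the images of $a,b\in F^0$ in $Y'$ satisfy $u\preceq a$ and $b\preceq v$. Then $Y(u,v)\to Y'(u,v)$ is in $\mathcal W$.*

*Proof.* Let $w$ be a reduced word from $u$ to $v$. We claim that $U_n(w)\to U'_n(w)$ is in $\mathcal W$.

If the target is empty, so is the source, and the claim holds. Otherwise a point of $U'_n(w)$ gives a composable string of paths from $u$ to $v$ in $Y'$. Every letter $(a,b)$ of $w$ then satisfies $u\preceq a$ and $b\preceq v$. So the map is a finite product of maps in $\mathcal W$, and the claim follows from (S4)(2).

By (2), the map $N_n(u,v)\to N'_n(u,v)$ is in $\mathcal W$. So are its products with $\partial\Delta^n$ and $\Delta^n$. The right-hand map in (3) is an h-cofibration by (S2). Induction using (S4)(3) shows that $D_n\to D'_n$ is in $\mathcal W$ for every $n$.

The maps $D_{n-1}\to D_n$ and $D'_{n-1}\to D'_n$ are h-cofibrations. Hence (S4)(3) also shows that $D(u,v)\to D'(u,v)$ is in $\mathcal W$. The result follows from Lemma 3.2, the naturality of $c$, and (S4)(1). ∎

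**Proof of Theorem C.** The first assertion follows from Theorem 3.3. For left properness, suppose that in (1) the morphism $i$ is an h-cofibration and $\varphi$ is a weak equivalence of the h-model structure. Apply the first assertion to
$$(A\xleftarrow{\ =\ }A\to B)\longrightarrow(X\leftarrow A\to B),$$
with $\mathcal W$ the homotopy equivalences. It shows that $\psi$ is a weak equivalence of the h-model structure. ∎

## 4. The HEP and path spaces

In this section $i:A\to B$ is injective on states. We regard $A^0$ as a subset of $B^0$, and put $A(a,b)=\varnothing$ if $a$ or $b$ lies outside $A^0$.

Let $i(A)$ be the set of paths of $B$ that come from $A$. It is closed under composition, because $i$ is injective on states. Call $i$ *closed* if $i(A)$ meets every path space of $B$ in a closed subset.

**Proposition 4.1.** *Let $i:A\to B$ be injective on states and have the HEP.*

*(a) Each map $A(a,b)\to B(a,b)$ has the homotopy extension property for spaces.*

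*(b) If $i$ is closed, then every pushout of $i$ is pathwise an h-cofibration.*

*(c) If $i$ is an H-cofibration, or if $\mathsf{Top}$ consists of the $\Delta$-Hausdorff spaces, then $i$ is closed.*

*Proof.* (a) The point is that the ordinary mapping cylinders
$$C(a,b)=\bigl(B(a,b)\sqcup (A(a,b)\times I)\bigr)\big/\bigl((x,0)\sim ix\bigr)$$
form a flow. Let $\mathrm{pr}:C(a,b)\to B(a,b)$ be the projection. Define
$$(x,s)*(x',s')=(x*x',\min(s,s')),$$
and put $z*z'=\mathrm{pr}(z)*\mathrm{pr}(z')$ if $z$ or $z'$ lies in $B$. These formulas respect the identifications and are associative. They are continuous because products in $\mathsf{Top}$ preserve colimits in each variable.

The inclusion $B\to C$ is a morphism of flows, and $x\mapsto(x,t)$ is a homotopy of its restriction to $A$. The HEP gives a homotopy $\gamma_t:B\to C$ with
$$\gamma_0(y)=y,\qquad\gamma_t(ix)=(x,t).$$
On each path space, $\gamma$ is the left inverse required in (S3).

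(b) Let $\lambda:C(a,b)\to I$ be the cylinder coordinate, equal to $0$ on $B(a,b)$. It satisfies $\lambda(z*z')=\min(\lambda z,\lambda z')$. For a path $y$ of $B$, put
$$\nu(y)=\max_{t\in I}\bigl(t-\lambda\gamma_t(y)\bigr)\in I.$$
This function is continuous because $I$ is compact, and
$$\nu(y*y')=\max(\nu y,\nu y').$$
So $\nu$ is a morphism from $B$ to the flow $\mathbb I$ that has one state, path space $I$, and composition $\max$.

The function $\nu$ vanishes on $i(A)$. Conversely, suppose that $\nu(y)=0$. For $t>0$ we have $\lambda\gamma_t(y)\geq t>0$, so $\mathrm{pr}\,\gamma_t(y)\in i(A)$. Since $i$ is closed, letting $t$ tend to $0$ gives $y\in i(A)$. Thus $\nu^{-1}(0)=i(A)$.

Now consider (1). The morphism $f$ is injective on states and has the HEP. There is a morphism $\nu':Y\to\mathbb I$ with $\nu'f=0$ and $\nu'\psi=\nu$.

Every path of $Y$ is a composite of paths coming from $X$ and from $B$. Indeed, these composites form a subflow through which $f$ and $\psi$ factor, so the inclusion of that subflow has a section.

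If $\nu'$ vanishes on such a composite, then each of its factors from $B$ lies in $i(A)$. All its factors therefore lie in $f(X)$, and so does the composite. Hence $f(X)=\nu'^{-1}(0)$, and $f$ is closed. By (a) applied to $f$, and by (S3), $f$ is pathwise an h-cofibration.

(c) The $\Delta$-Hausdorff case follows from (a) and (S3). For the other case we adapt a construction of Strøm [Str]. Let $E\subset B\times\mathbb I$ be the subflow with states $B^0$ whose paths are the pairs $(y,s)$ such that $s>0$ or $y\in i(A)$.

The projection $E\to B$ has the homotopy lifting property. Given $(g,\tau):Z\to E$ and a homotopy $g_t$ starting at $g$, a lift is $(g_t,\max(\tau,t))$.

The projection is also a homotopy equivalence. It has the section $y\mapsto(y,1)$, and $(y,s)\mapsto(y,\max(s,t))$ deforms $E$ onto that section.

So $E\to B$ is a trivial H-fibration. If $i$ is an H-cofibration, the morphism $x\mapsto(ix,0)$ extends to a section $y\mapsto(y,\nu y)$. By the definition of $E$, we have $i(A)=\nu^{-1}(0)$. Hence $i$ is closed. ∎

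## 5. Proof of Theorem A

By Lemma 2.2(b), $\bar i$ has the HEP under either hypothesis.

**Part (c).** Since $i$ is injective on states, $\bar i$ is bijective on states. Consider the map of spans
$$(X\xleftarrow{\ \varphi\ }A\xrightarrow{\ =\ }A)\longrightarrow(X\xleftarrow{\ \varphi\ }A\xrightarrow{\ \bar i\ }\bar B)$$
with components $\mathrm{id}_X$, $\mathrm{id}_A$ and $\bar i$. Both right-hand legs have the HEP. By Lemma 2.2(a), the map of pushouts is $\bar f:X\to\bar Y$. The relation $\preceq$ of $\bar Y$ is the restriction of that of $Y$. Theorem 3.3 now gives the assertion.

**Part (a).** Sufficiency follows from (c). Conversely, suppose that every pushout of $i$ is pathwise in $\mathcal W$. Taking $\varphi=\mathrm{id}_A$ shows that $i$ is pathwise in $\mathcal W$.

Suppose that $ia=ia'=b$ with $a\ne a'$. Let $X$ be obtained from $A$ by freely adjoining two states $u,v$, a path from $u$ to $a$, and a path from $a'$ to $v$. For $d\in A^0$, the new path spaces are
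$$X(u,d)=A^+(a,d),\qquad X(d,v)=A^+(d,a'),\qquad X(u,v)=A^+(a,a')=A(a,a').$$
By the universal property, the pushout $Y$ is obtained from $B$ by freely adjoining $u,v$, a path from $u$ to $b$, and a path from $b$ to $v$. Thus
$$Y(u,v)=B^+(b,b)=B(b,b)\sqcup\{1_b\}.$$
The map $X(u,v)\to Y(u,v)$ misses the component $\{1_b\}$. This contradicts (S4)(1). So $i$ is injective on states.

**Part (b).** Necessity follows from (a), together with (S3) applied to the pushout $f=i$.

For sufficiency, (a) shows that every pushout $f$ is pathwise a homotopy equivalence. Proposition 4.1(b), applied to $\bar i$, and Lemma 2.2(a) show that $f$ is pathwise an h-cofibration. The last sentence of (b) is Proposition 4.1(c), applied to $i$ or to $\bar i$. ∎

## 6. Proof of Theorem B

Fix $r\in\{q,m,h\}$. In this section, unqualified model-categorical terms refer to the $r$-model structures.

The main step is that a trivial fibration over a full subflow extends over the whole flow. The construction adapts the endomorphism object of a map, which is used to transfer algebra structures in [BM1, Theorem 3.5].

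### Modules

Let $E$ be a flow with state set $S$. An *$E$-module* $M$ is a family of spaces $M(s)$, $s\in S$, with continuous associative actions
$$E(s,s')\times M(s')\to M(s).$$
Module maps form a subspace $\mathrm{Hom}(M,N)$ of $\prod_s\mathsf{TOP}(M(s),N(s))$. Evaluation at $1_s$ gives the Yoneda homeomorphism $\mathrm{Hom}(E^+(-,s),N)\cong N(s)$.

Modules are the algebras for a colimit-preserving monad on $\mathsf{Top}^S$, so they form a locally presentable category. Call a module map a *projective cofibration* if it has the left lifting property against the objectwise trivial fibrations. Call $M$ *projective* if $\varnothing\to M$ is a projective cofibration. Each $E^+(-,s)$ is projective, because trivial fibrations of spaces are surjective.

An accessible weak factorization system lifts along any right adjoint between locally presentable categories, with right class the inverse image of the given right class [GKR, Theorem 2.6]. By (S2), it follows that every module map factors as a projective cofibration followed by an objectwise trivial fibration. For $r=q$ this is just the small object argument.

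**Lemma 6.1.** *If $M$ is projective and $N\to N'$ is an objectwise trivial fibration, then $\mathrm{Hom}(M,N)\to\mathrm{Hom}(M,N')$ is a trivial fibration.*

*Proof.* For a space $K$, let $N^K$ be the module $s\mapsto\mathsf{TOP}(K,N(s))$. A lifting problem against a cofibration $K\to L$ transposes to a lifting problem of $\varnothing\to M$ against
$$N^L\longrightarrow N^K\times_{N'^K}N'^L.$$
This map is an objectwise trivial fibration, because the model structure on $\mathsf{Top}$ is cartesian monoidal. ∎

### Extending trivial fibrations

**Lemma 6.2.** *Let $B$ be a flow, $S\subset B^0$, and $p:E\to B|_S$ a trivial fibration that is the identity on states. There is a trivial fibration $p':E'\to B$, the identity on states, whose restriction to $S$ is isomorphic to $p$ over $B|_S$.*

*Proof.* For $b\in B^0$, let $N_b$ be the $E$-module $s\mapsto B^+(s,b)$, on which $E$ acts through $p$. Choose a projective module $M_b$ and an objectwise trivial fibration $\pi_b:M_b\to N_b$.

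For $b\in S$, make the specific choice $M_b=E^+(-,b)$, with $\pi_b$ induced by $p$. This is allowed, since the disjoint union of a trivial fibration with the identity of a point is a trivial fibration.

For $a,b\in B^0$, define
$$E'(a,b)=\bigl\{(y,\mu)\in B(a,b)\times\mathrm{Hom}(M_a,M_b)\ :\ \pi_b\mu(m)=\pi_a(m)*y\ \text{ for all }m\bigr\}.$$
Put $(y,\mu)*(y',\mu')=(y*y',\mu'\circ\mu)$. This makes $E'$ a flow and the first projection a morphism $p':E'\to B$.

The map $E'(a,b)\to B(a,b)$ is the pullback of
$$\mathrm{Hom}(M_a,M_b)\longrightarrow\mathrm{Hom}(M_a,N_b)$$
along $y\mapsto\pi_a(-)*y$. By Lemma 6.1 it is a trivial fibration. Hence $p'$ is a trivial fibration of flows.

Let $a,b\in S$. By the Yoneda homeomorphism, $\mu$ is right multiplication by a unique $e\in E^+(a,b)$. The defining condition of $E'(a,b)$ becomes $\pi_b(e)=y$. Since $y$ is not an adjoined identity, this says that $e\in E(a,b)$ and $y=p(e)$. So $e\mapsto(pe,\,-*e)$ is an isomorphism $E\cong E'|_S$ over $B|_S$. ∎

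**Proposition 6.3.** *If $i:A\to B$ is a cofibration and $i(A^0)\subset S\subset B^0$, then $A\to B|_S$ is a cofibration.*

*Proof.* Factor $A\to B|_S$ as a cofibration $j:A\to E$ followed by a trivial fibration $p$, which we may take to be the identity on states. Extend $p$ to $p':E'\to B$ by Lemma 6.2.

Since $i$ is a cofibration, there is $\ell:B\to E'$ with $\ell i=j$ and $p'\ell=\mathrm{id}_B$. It is the identity on states, so it restricts to a morphism $B|_S\to E'|_S=E$. This exhibits $A\to B|_S$ as a retract of $j$. ∎

A similar construction controls the individual path spaces.

**Proposition 6.4.** *Let $g:X\to Z$ be a cofibration that is bijective on states. If all path spaces of $X$ are cofibrant, then $g$ is pathwise a cofibration.*

*Proof.* Assume that $g$ is the identity on states, and fix a state $v$. Factor the map of $X$-modules induced by $g$ as
$$X^+(-,v)\xrightarrow{\ j\ }M\xrightarrow{\ \pi\ }Z^+(-,v),$$
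with $j$ a projective cofibration and $\pi$ an objectwise trivial fibration.

Evaluation of modules at a state $u$ has the right adjoint $K\mapsto\mathsf{TOP}(X^+(u,-),K)$. This right adjoint takes trivial fibrations to objectwise trivial fibrations, because the spaces $X^+(u,s)$ are cofibrant. Hence every component $j_u$ is a cofibration, and every $M(u)$ is cofibrant.

Define a flow $E$ by
$$E(a,b)=\bigl\{(z,\mu)\in Z(a,b)\times\mathsf{TOP}(M(b),M(a))\ :\ \pi\mu(m)=z*\pi(m)\ \text{ for all }m\bigr\},$$
with $(z,\mu)*(z',\mu')=(z*z',\mu\circ\mu')$. The projection $E(a,b)\to Z(a,b)$ is a pullback of
$$\mathsf{TOP}(M(b),M(a))\longrightarrow\mathsf{TOP}(M(b),Z^+(a,v)).$$
This is a trivial fibration because $M(b)$ is cofibrant. So $E\to Z$ is a trivial fibration.

The action of $X$ on $M$ defines a morphism $X\to E$ over $Z$. Since $g$ is a cofibration, it extends to a section $z\mapsto(z,\mu_z)$. Define $\ell:Z^+(u,v)\to M(u)$ by
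$$\ell(z)=\mu_z(j(1_v)),\qquad \ell(1_v)=j(1_v)\ \text{ if }u=v.$$
Then $\pi\ell=\mathrm{id}$, and $\ell$ restricts to $j_u$ along $X^+(u,v)\to Z^+(u,v)$. The latter map is therefore a retract of $j_u$, hence a cofibration.

This finishes the proof for $u\ne v$. For $u=v$, take a lifting problem of $X(v,v)\to Z(v,v)$ against a trivial fibration, and add a disjoint point to all four corners. The new problem has a solution, which restricts to a solution of the original one. ∎

### Proof of the theorem

Part (a) is Proposition 6.3, applied to $i$ and to its pushout $f$.

Under the additional hypotheses, $\bar i$ is bijective on states and pathwise an $r$-equivalence. By (a), it is a trivial cofibration. By Lemma 2.2(a), so is $\bar f$.

Since $A$ is fibrant, there is $\rho_0:\bar B\to A$ with $\rho_0\bar i=\mathrm{id}_A$. The endpoint morphism $\bar B^I\to\bar B\times\bar B$ is a fibration, by (S2). Lifting $\bar i$ against it gives a homotopy from $\mathrm{id}_{\bar B}$ to $\bar i\rho_0$ that is constant on $A$.

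Glue these data with the identity of $X$, using $\bar Y=X\amalg_A\bar B$. This gives $\rho$ and the required homotopy. The choices involved only $i$, so the result is natural in $(X,\varphi)$. This proves (b).

By (b), $f$ is pathwise a homotopy equivalence. Since $i$ is an H-cofibration that is injective on states, Proposition 4.1 shows that $f$ is pathwise an h-cofibration. If the path spaces of $X$ are $r$-cofibrant, Proposition 6.4 applied to $\bar f$ shows that $f$ is pathwise an $r$-cofibration. This proves (c). ∎

## 7. Consequences and examples

Let $\mathcal T_r$ be the class of $r$-cofibrations of flows that are injective on states and pathwise $r$-equivalences.

**Corollary 7.1.** *An $r$-cofibration belongs to $\mathcal T_r$ if and only if all its pushouts are pathwise trivial h-cofibrations. The class $\mathcal T_r$ is closed under pushouts, transfinite compositions and retracts.*

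*Proof.* The first assertion follows from Theorems B(c) and A(b). Closure under pushouts follows from Theorem B(c). Each of the three defining conditions is stable under retracts.

The colimit of a tower of morphisms that are injective on states is computed on path spaces. Indeed, binary products commute with filtered colimits in a cartesian closed category. So the colimits of the path spaces form a flow, and this flow has the required universal property.

By Theorem B(c), a transfinite composite of morphisms in $\mathcal T_r$ is therefore pathwise a transfinite composite of trivial h-cofibrations. It is also an $r$-cofibration and injective on states, so it lies in $\mathcal T_r$. ∎

We now return to posets. Following [G1, Definition 8.3], a q-cofibrant replacement of an inclusion $P\subset Q$ is a q-cofibration $i:A\to B$ between q-cofibrant flows, with compatible trivial q-fibrations $A\to P$ and $B\to Q$. We identify $A^0=P$ and $B^0=Q$.

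**Corollary 7.2.** *(a) Let $f:X\to Y$ be a retract of a transfinite composite of pushouts of q-cofibrant replacements of order-reflecting inclusions of posets. Then $X\to Y|_{f(X^0)}$ is a trivial q-cofibration and the inclusion of a strong deformation retract of flows. The morphism $f$ is pathwise a trivial h-cofibration. If the path spaces of $X$ are q-cofibrant, it is pathwise a trivial q-cofibration.*

*(b) Let $i$ be a q-cofibrant replacement of an arbitrary inclusion of posets $P\subset Q$. Fix a square (1) and $u,v\in X^0$. Suppose that $a<_Qb$ implies $a<_Pb$ for those $a,b\in P$ with $fu\preceq f\varphi a$ and $f\varphi b\preceq fv$. Then $X(u,v)\to Y(fu,fv)$ is a trivial h-cofibration.*

*Proof.* For a q-cofibrant replacement, $A(a,b)$ is weakly contractible if $a<_Pb$ and empty otherwise. The same holds for $B$ and $Q$. So $A(a,b)\to B(a,b)$ is a weak homotopy equivalence unless $a<_Qb$ and $a\not<_Pb$.

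(a) The replacements of order-reflecting inclusions thus lie in $\mathcal T_q$. By Corollary 7.1, so does $f$. Apply Theorem B to $f$, regarded as a pushout of itself.

(b) Since $A$ is q-cofibrant and trivial fibrations are bijective on states, $A^0\to A$ is a q-cofibration. By Proposition 6.4, the path spaces of $A$ are q-cofibrant. The same holds for $B$. By Whitehead's theorem, $A(a,b)\to B(a,b)$ is a homotopy equivalence for the pairs in question. Now apply Theorem A(c) and Proposition 4.1. ∎

Part (a) strengthens the conclusions of [G1, Theorem 8.4 and Corollary 8.5]. Part (b) shows that order reflection is needed only between $u$ and $v$.

**Example 7.3 (Theorem A applies when there is no retraction of flows).** Let $P$ be the poset with elements $0,a,b,1$, where $0<a<1$, $0<b<1$, and $a,b$ are incomparable. Let $A$ have the same path spaces as $P$, except that $A(0,1)=I$. The composites through $a$ and through $b$ are the two endpoints of $I$. The projection $\varepsilon:A\to P$ is pathwise a homotopy equivalence.

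Let $B$ be the vertex of the universal homotopy cocone on $A\xleftarrow{=}A\xrightarrow{\varepsilon}P$, and let $i:A\to B$ be its structure morphism $\xi$.

The morphism $i$ has the HEP. To see this, take a homotopy cocone $(\beta',\xi',\alpha'_t)$ with vertex $Z$, and a homotopy $\xi'_s$ starting at $\xi'=\alpha'_1$. Put $\alpha'_t=\xi'_{t-1}$ for $1\le t\le2$. The homotopy cocones $(\beta',\xi'_s,\alpha'_{(1+s)t})$ give the required extension.

By Lemma 3.2, $c:B\to P$ is a homotopy equivalence. Since $ci=\varepsilon$, the morphism $i$ is pathwise a homotopy equivalence. It is closed, because on path spaces it is the inclusion of a summand of the $0$-skeleton in Proposition 3.1. By Theorem A, every pushout of $i$ is pathwise a trivial h-cofibration.

However, there is no morphism $B\to A$ that is the identity on states. Its composite with $\beta:P\to B$ would force the two endpoints of $A(0,1)$ to coincide. So $\bar i=i$ is not a homotopy equivalence of flows. By Theorem B, it is not a q-, m- or h-cofibration either.

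**Example 7.4 (the HEP cannot be replaced by its pathwise version).** Let $B$ have states $0,1,2$, with
$$B(0,1)=B(1,2)=I,\qquad B(0,2)=I^2,\qquad s*t=(s,t),$$
and no other paths. Let $A\subset B$ be the same except that $A(0,1)=\{0\}$. Both flows are q-cofibrant and weakly equivalent to the poset $\{0<1<2\}$. The inclusion $i$ is bijective on states and pathwise a trivial q-cofibration.

Let $X(0,1)$ and $X(1,2)$ be points, and let $X(0,2)=I^2/\partial I^2\cong S^2$, with the base point as the composite. Let $\varphi:A\to X$ be the quotient morphism.

In the pushout (1), $\psi$ is constant on $B(1,2)=A(1,2)$. Therefore
$$f\varphi(s,t)=\psi(s)*\psi(t)=\psi(s)*\psi(0)=f\varphi(s,0).$$
Since $\varphi(s,0)$ is the base point, $f:S^2\to Y(0,2)$ is constant. It is not even a weak homotopy equivalence.
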